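\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diam}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Torsion over quartic and quintic fields of given type]{Torsion of elliptic curves over quartic and quintic fields of given type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the torsion groups of elliptic curves over cyclic quartic fields, leaving only $\Z/20\Z$ undecided. We give complete lists for dihedral quartic fields and, in each signature, for quartic, $S_4$-quartic, quintic and $S_5$-quintic fields.
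\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi(d)$ be the set of torsion groups of elliptic curves over number fields of degree $d$. It was found by Mazur \cite{maz} for $d=1$, by Kenku, Momose and Kamienny \cite{km,kam} for $d=2$, by Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{dehmz} for $d=3$, by Derickx and Najman \cite{dn4} for $d=4$, and recently by Najman \cite{n5,n6} for $d=5,6$.

One would like to know how the answer depends on the signature of the field and on its Galois group, by which we mean that of its normal closure. For $d=2$ this follows from \cite{bbdn}. For $d=3$ it is the main theorem of Derickx and Najman \cite{dn3}, who used results of Jeon \cite{jeon} and of Bruin and Najman \cite{bn}. In degree $4$ we know only of partial results. Chou \cite{chou} treated curves defined over $\Q$ over Galois quartic fields, Jeon, Kim and Lee \cite{jkl} constructed families over dihedral fields, and the quartic points of $X_1(17)$ and $X_1(22)$ are described in \cite{dkm,bbdn}.

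We extend the classification of \cite{dn3} to degrees $4$ and $5$, by finding the torsion groups over
\begin{itemize}
\item[a)] Cyclic quartic fields, apart from the group $\Z/20\Z$ (Theorem \ref{cyclic}).
\item[b)] Quartic fields of each signature, $S_4$-quartic fields of each signature, and dihedral quartic fields (Theorems \ref{sfour}, \ref{sig} and \ref{dihedral}).
\item[c)] Quintic fields and $S_5$-quintic fields of each signature (Theorem \ref{quintic}).
\end{itemize}
For instance, $\Z/22\Z$ does not occur over a quartic field of mixed signature, $\Z/2\Z\times\Z/18\Z$ does not occur over a totally complex quartic field, and a quintic field over which $\Z/25\Z$ occurs is cyclic.

The lists in b) and c) are complete. In a) we have not been able to decide whether $\Z/20\Z$ occurs; see Remark \ref{twenty}. Beyond the cited results, the proofs need no computer.

\section{Strategy for determining the type of a point of degree $d$}
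We write $(n)$ for $\Z/n\Z$ and $(m,n)$ for $\Z/m\Z\times\Z/n\Z$. Let $X=X_1(m,n)$ with $m\le2$ and $n\ge5$, and let $J$ be its Jacobian. Quadratic, quartic and quintic points are understood to be non-cuspidal. Given such a point $P$ of degree $d$, we put $K=\Q(P)$, let $r$ be the number of real places of $K$, and let $D$ be the sum of the conjugates of $P$. A \emph{pencil} is a map $X\to\PP^1$ of degree $d$ over $\Q$, up to automorphisms of $\PP^1$. As in \cite{dn3}, we try to show that $D$ is a fibre of a pencil, list the pencils, and study their fibres.

\begin{lemma}\label{hilbert}
Suppose that the generic member of a base point free linear system of degree $d$ on $X/\Q$ has transitive Galois group $G$, and that some reduced real member has $r$ real points. Then $(m,n)$ is the torsion group of curves with infinitely many $j$-invariants over fields of degree $d$ with group $G$ and $r$ real places.
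\end{lemma}
\begin{proof}
We follow \cite[Section 5]{ds}. By Merel's theorem some integer $M$ kills all torsion in degree $d$. Hilbert's irreducibility theorem gives infinitely many rational members, close to the given real one, for which the Galois action on the member and on the $M$-torsion is the generic one. The universal curve has torsion group $(m,n)$.
\end{proof}

Likewise, the torsion of a fixed curve does not grow in an extension of given degree that is linearly disjoint from a suitable finite extension. We refer to this as \emph{base change}.

A fibre with multiplicities $e_1,e_2,\dots$ gives an element of $G$ of that cycle type. If a real fibre has $k$ real points of odd multiplicity and none of even multiplicity, then nearby fibres have $k$ real points. If there is exactly one of even multiplicity, then both $k$ and $k+2$ occur nearby. In the other direction, the parity of the degree of a real divisor on a component of $X(\R)$ depends only on its class.

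\begin{lemma}\label{red}
Let $J(\Q)$ be finite. Suppose that two effective rational divisors $D,D'$ have the same reduction, supported in the smooth locus of a model of $X$ over $\Z_p$. Then $D\sim D'$ if $p>2$, and $2D\sim2D'$ if $p=2$.
\end{lemma}
\begin{proof}
The class of $D-D'$ is a torsion point of the formal group of the N\'eron model.
\end{proof}

When the conclusion $D\sim D'$ is available, we use it in two ways. If $D$ has the same reduction as an effective rational cuspidal divisor, then it is a fibre of a pencil. If its reduction is stable under an automorphism $\gamma$, then it is a fibre of a pencil or $\gamma D=D$.

For cyclic fields we use a totally ramified prime, as is done for the unit equation in \cite{fks}. The following facts are standard.

\begin{lemma}\label{ram}
Let $K$ be a cyclic quartic field with quadratic subfield $F=\Q(\sqrt\delta)$, where $\delta$ is squarefree. Then $\delta>1$, and $K=F(\sqrt\alpha)$ with $\Nm\alpha\in\delta\Q^{\times2}$. Every prime $p\mid\delta$ is totally ramified in $K$, and so $p=2$ or $p\equiv1\pmod4$. If $X$ has good reduction at $p$, then $D$ reduces to $4Q$ with $Q\in X(\F_p)$.
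\end{lemma}

Finally, let $X\subset\PP^4$ be a canonical curve of genus $5$ cut out by three quadrics. Its pencils of degree $4$ are the rational rulings of the rational quadrics of rank at most $4$ that contain it. Suppose that $X$ is a double cover $S^2=q(x_0,\dots,x_3)$ of a genus one quartic $B\subset\PP^3$. If the quadric does not involve $S$, the pencil is pulled back from $B$. Otherwise its fibres map isomorphically to plane sections of $B$.

\section{Previously known results}
We use the lists $\Phi(1),\Phi(2),\Phi(3)$ and the tables of \cite{cre} freely.

\begin{theorem}[\cite{dn4}]\label{phi4}
The set $\Phi(4)$ consists of $(n)$ for $n=1,\dots,18,20,21,22,24$, of $(2,2n)$ for $n=1,\dots,9$, and of $(3,3),(3,6),(3,9),(4,4),(4,8),(5,5),(6,6)$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{n5}}]\label{phi5}
The set $\Phi(5)$ consists of $(n)$ for $n=1,\dots,22$, $24$, $25$, $28$, $30$ and $(2,2n)$ for $n=1,\dots,9$. A quintic field over which $(28)$, $(30)$ or $(2,18)$ occurs has group $S_5$ and $r=3$.
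\end{theorem}

\begin{theorem}[{\cite[Theorems 3.1 and 4.13 and the tables]{dehmz}}]\label{jac}
For $X_1(N)$ with $N\le25$ and $X_1(2,2n)$ with $n\le9$, the group $J(\Q)$ is finite and generated by rational cuspidal divisors. Moreover $J_1(21)(\Q)\simeq\Z/364\Z$, the $3$-part of $J_1(24)(\Q)$ has order $3$, and $J_1(18)(\Q)$ and $J_1(25)(\Q)$ have odd order.
\end{theorem}

\begin{theorem}\label{known}\leavevmode
\begin{itemize}
\item[a)] \cite[Section 4]{bbdn} The hyperelliptic involution of $X_1(18)$ lifts $w_2$. Every quadratic point is real, and this involution sends it to its conjugate.
\item[b)] \cite[Section 4]{bbdn} The curve $X_1(22)$ has an involution $\iota$ over $\Q$, lifting $w_2$ on $X_0(22)$, with elliptic quotient. Every quartic point maps to a quadratic point of the quotient.
\item[c)] \cite{dkm} Every quartic point of $X_1(17)$ lies in a fibre of a pencil, and the pencils form three orbits under the diamond operators.
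\item[d)] \cite[Section 5]{ds} The curve $X_1(2,18)$ has exactly three pencils of degree $4$.
\end{itemize}
\end{theorem}

We also need modular units \cite{dvh,streng}. The Galois orbits of cusps of $X_1(N)$ are indexed as $C_n$ with $0\le n\le N/2$. If $e=\gcd(n,N)$, the field of $C_n$ is $\Q(\zeta_e)$, or $\Q(\zeta_e)^+$ when $n\in\{0,N/2\}$. Write $[a_1,\dots,a_k]$ for the product of the Siegel functions with these indices. If $\sum a_i^2\equiv\sum b_i^2$ modulo $N\gcd(N,2)$, then $[a_1,\dots,a_k]/[b_1,\dots,b_k]$ is, up to a constant, a modular unit over $\Q$. Its order at $C_n$ is
\begin{equation}\label{ord}
\frac1{2Ne}\sum_i\left(\Bigl(\frac N2-\overline{a_in}\Bigr)^2-\Bigl(\frac N2-\overline{b_in}\Bigr)^2\right),
\end{equation}
where the bar denotes the residue in $[0,N)$.

\section{Torsion groups over cyclic quartic fields}
\begin{theorem}\label{cyclic}
A group other than $(20)$ is the torsion group of an elliptic curve over a cyclic quartic field if and only if it is one of
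\[(n)\text{ for }n=1,\dots,18,\qquad(2,2n)\text{ for }n=1,\dots,6,8,\qquad(5,5).\]
\end{theorem}

A cyclic quartic field contains neither $\sqrt{-1}$ nor $\sqrt{-3}$. By Theorem \ref{phi4} and the Weil pairing, we must therefore realize the listed groups and exclude $(21),(22),(24),(2,14)$ and $(2,18)$. None of these five lies in $\Phi(2)$, so it suffices to exclude points whose field of definition is cyclic quartic. We keep the notation of Lemma \ref{ram}.

\begin{lemma}\label{exist}
Each group listed in Theorem \ref{cyclic} occurs.
\end{lemma}
\begin{proof}
The groups in $\Phi(1)$ occur by base change, and $(5,5)$ occurs over $\Q(\zeta_5)$. The table gives a point over $\Q(\sqrt\delta)$ on each of the models $y^2=f(x)$ obtained from \cite{kn}.
\[\begin{array}{clcc}\toprule
\text{group}&f(x)&x&\delta\\\midrule
(11)&4x^3-4x^2+1&2&17\\
(13)&x^6-2x^5+x^4-2x^3+6x^2-4x+1&-1&17\\
(14)&(x+1)(4x^2-3x+1)&4&265\\
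(15)&(x+1)(4x^2+x+1)&3&10\\
(16)&x(x^2+1)(x^2+2x-1)&1/2&10\\
(18)&x^6+2x^5+5x^4+10x^3+10x^2+4x+1&2&337\\
(2,10)&x^3+x^2-x&2&10\\
(2,12)&x^3-x^2+x&4&13\\\bottomrule
\end{array}\]
These points are not cusps, since their fields ramify outside the level. Each $\delta$ is a sum of two squares, so $\Q(\sqrt\delta)$ lies in infinitely many cyclic quartic fields, and base change applies.

For $(17)$, the curves $X_1(17)/\diam4\to X_1(17)/\diam2\to X_0(17)$ have genus one, and both maps have degree $2$. So they are 17a4, 17a2 and 17a1. The middle curve has four rational points, of which only two are cusps. Above either of the other two lies a point of $X_1(17)$ over a cyclic field of degree dividing $4$, and the degree is $4$ because $(17)\notin\Phi(2)$.

The universal curve over $X_1(2,8)$ is $\eta^2=\xi(\xi+(x^2-1)^4)(\xi+16x^4)$, with a point of order $8$ at $\xi=4x^3(x-1)(x+1)^3$. This point is divisible by $2$ exactly when $\xi$ and $\xi+16x^4$ are squares. Hence
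\begin{equation}\label{m216}
X_1(2,16):\qquad z^2=x^3-x,\qquad y^2=x(x^2+1)(x^2+2x-1).
\end{equation}
Taking $z=x=(1+\sqrt5)/2$ gives $y^2=3\sqrt5\,x^3$. This has norm $45$, so $y$ generates a cyclic quartic field. The groups $(17)$ and $(2,16)$ are maximal in $\Phi(4)$, which finishes the proof.
\end{proof}

\subsection{The groups $(2,14)$ and $(2,18)$}
Let $n\in\{7,9\}$ and $X=X_1(2,2n)$. This is an $S_3$-cover of $X_1(n)=\PP^1_x$, ramified only at the cusps. The quotient by a transposition is $X_1(2n)$. The quotient by $A_3$ is $y^2=\Delta(x)$, where
\[\Delta=x(x-1)(x^3-8x^2+5x+1)\quad\text{or}\quad\Delta=x(x-1)(x^2-x+1)(x^3-6x^2+3x+1)\]
respectively. The cusps of $X_1(n)$ are $\infty$ and the zeros of $\Delta$.

We use the regular model of $X$ over $\Z_2$ from \cite[Chapter 13]{katz}. Its special fibre has three reduced components, permuted by $S_3$, each with coordinate $\sqrt x$. All three meet above the supersingular points and nowhere else. The supersingular points of $X_1(n)_{\F_2}$ form one place, of degree $2$ if $n=7$ and of degree $3$ if $n=9$. Each cusp of $X_1(n)$ has one preimage on each component, with the same field of definition.

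\begin{lemma}\label{modtwo}
On this model, Lemma \ref{red} holds with the conclusion $D\sim D'$. For a quartic point, $D$ is a fibre of a pencil, unless $n=7$ and $D$ reduces to the sum of a rational cusp and a non-cuspidal place of degree $3$.
\end{lemma}
\begin{proof}
Let $\xi=[D-D']$, so that $2\xi=0$. Its image in $J_1(2n)(\Q)$ under each of the three projections is zero: for $n=9$ this group has odd order, and the six rational points of $X_1(14)$ have distinct reductions. Thus $\xi$ is $S_3$-invariant, and $\xi=3\xi$ is the pullback of a rational $2$-torsion class on $X/A_3$. So $\xi=[\frac12\Div g(x)]$, where $g$ is a monic divisor of $\Delta$ prime to the cubic factor.

Choose a function with divisor $\frac12\Div g-D+D'$. This divisor has degree zero on each component, so after scaling the function is a unit along all three. Its norm under $A_3$ is then a unit at a supersingular point, and restricts on each component to a constant times $g(\sqrt x)^3$. The cotangent space at that point is spanned by the formal group coordinates of two $2$-torsion points, and has no $A_3$-invariants. So the norm has differential zero there, and $g'$ vanishes modulo $2$ at the supersingular place. If $g\ne1$, however, then $g'\bmod2$ is nonzero and has smaller degree than that place. Hence $\xi=0$.

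A point reducing to a supersingular point has ramification index at least $3$ and residue degree at least $2$. So a quartic point reduces into the smooth locus. The places of degree at most $3$ in that locus are reductions of Galois orbits of cusps, except for one cubic place on each component when $n=7$. It remains to treat the case where $D$ reduces to a place of degree $4$. This place is fixed by the transposition $\tau$ that preserves its component. If $\tau D=D$, then $D$ is pulled back from a quadratic point of $X_1(2n)$, which moves in a pencil. So $D$ is a fibre in any case.
\end{proof}

\begin{lemma}\label{l218}
Every quartic point of $X_1(2,18)$ maps to a quadratic point of $X_1(18)$ under one of the three projections. No quartic point is cyclic.
\end{lemma}
\begin{proof}
The three pullbacks of the hyperelliptic map are distinct, so by Theorem \ref{known} d) they are all the pencils. Lemma \ref{modtwo} gives the first claim.

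A cyclic point gives a fibre $4Q$ in characteristic $p\ge5$, or, if $\delta=2$, an equivalence $D\sim4Q$ with $Q$ a rational cusp. In both cases $Q$ lies over a branch point in $X_1(18)$, that is, a cusp of odd width. The hyperelliptic involution would have to fix this cusp, but it exchanges the cusps of odd and even width.
\end{proof}

\begin{lemma}\label{l214}
The curve $X_1(2,14)$ has no cyclic quartic point.
\end{lemma}
\begin{proof}
The model in \cite[Section 3]{ds} can be written as
\[\phi(u)+\phi(v)=0,\qquad\phi(u)=u-\frac1u-\frac1{u+1}.\]
It is a smooth curve of bidegree $(3,3)$. The rational cusps form the set $\{-1,0,\infty\}^2$, and the other cusps are cubic. The maps $u\mapsto-1/(u+1)$, $v\mapsto-1/(v+1)$ and $u\leftrightarrow v$ are automorphisms.

By Lemma \ref{modtwo}, a cyclic point lies in a pencil. By Riemann--Roch, a pencil is cut out by the forms of bidegree $(1,1)$ through a rational divisor of degree $2$ that does not lie on a ruling. This divisor consists of rational cusps. Up to automorphisms, the pencil is therefore $k=v/u$, $s=uv$ or $t=u+v$.

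In the first pencil, $u$ is a root of
\[(1+k)\bigl(k^2u^4+k(1+k)u^3-ku^2-(1+k)u-1\bigr)-2ku.\]
For $k=0,-1,\infty$ this binary quartic has more than one root. Otherwise suppose that it has a quadruple root $a$, in characteristic other than $2,3$. Comparing the three middle coefficients gives $6ka^2=-1$, $3(1+k)^2=-8k$ and $5(1+k)^2=-12k$, which is impossible. As in Lemma \ref{l218}, no fibre is cyclic.

The functions $s,t$ satisfy $(s-1)t^2+(s^2-s-1)t-2s=0$, and we can take $\alpha=t^2-4s$. If $s\in\Q$, then modulo squares
\[\delta\equiv s^4-2s^3+7s^2-6s+1,\qquad\Nm\alpha\equiv-s(s-1)(s^3-5s^2+6s-1).\]
A prime dividing $\delta$ divides the resultant of the corresponding binary forms, which is $\pm49$. This contradicts Lemma \ref{ram}. If $t\in\Q$, then
\[\delta\equiv(t+1)(t+2)(t^2-t+2),\qquad\Nm\alpha\equiv(t+2)(t^3+2t^2-8t-8).\]
Putting $z=1/(t+1)$, we obtain a rational point with $z\ne0,\infty$ on
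\begin{equation}\label{H}
H:\quad y^2=(4z^2-3z+1)(z^3-9z^2-z+1).
\end{equation}
Theorem \ref{Hpoints} shows that there is none.
\end{proof}

\subsection{The groups $(22)$ and $(21)$}
\begin{lemma}\label{l22}
The curve $X_1(22)$ has no cyclic quartic point.
\end{lemma}
\begin{proof}
By \cite{gon}, $X_0(22)$ is $y^2=(x^3+4x^2+8x+4)(x^3+8x^2+16x+16)$, with cusps at $x=0,\infty$. The involution $w_2$ sends $x$ to $4/x$ and fixes the two points with $x=-2$. With $s=x+4/x$, the quotient is
\[B':\quad Y^2=(s-4)(s^3+12s^2+44s+52),\]
and the branch points are $s=-4$, $Y^2=-32$. The curve $B=X_1(22)/\iota$ has conductor $11$. Its five rational points form one diamond orbit of cusps, so they map to a single point $\infty_+$ of $B'$.

For a cyclic point, $\iota P$ is the conjugate of $P$ over $F$ by Theorem \ref{known} b). So $P$ and $\iota P$ have the same reduction at any $p\mid\delta$.

Suppose $p=2$. The special fibre consists of two copies of $X_1(11)$, exchanged by $\iota$ and meeting at the supersingular points \cite{dr}. No supersingular point is defined over $\F_2$, so $\iota$ fixes no $\F_2$-point.

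Hence $p\equiv1\pmod4$, and a branch point $z$ satisfies $2z\sim2\infty_+$ on $B'$ modulo $p$. For the right sign of $Y$, the function $Y+s^2+4s$ has polar divisor $2\infty_+$. It ramifies at a point with $s=-4$ only if $2Y=9$. Then $81=-128$, so $p$ divides $209=11\cdot19$, a contradiction.
\end{proof}

\begin{lemma}\label{l21}
The curve $X=X_1(21)$ has no cyclic quartic point.
\end{lemma}
\begin{proof}
On the elliptic curve $X/\diam4$, the two images of the rational cusps differ by a point of order $2$ that stays nonzero modulo $2$. Its pullback, under a map of degree $3$, is the only element of order $2$ in $J(\Q)$. So reduction modulo $2$ is injective on $J(\Q)$.

The places of $X_{\F_2}$ of degree at most $2$ are reductions of Galois orbits of cusps. There is one place of degree $4$: it comes from the two curves over $\F_{16}$ with $21$ points, each of which has six automorphisms. For a cyclic point, $D$ is thus a fibre of a pencil or is stable under $\diam4$. In the second case $\diam4$, which has order $3$, fixes a conjugate of $P$. The elliptic curve then has an automorphism of order $3$ over $K$, and $\sqrt{-3}\in K$. So $D$ is a fibre.

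The curve $X$ is an \'etale double cover of the hyperelliptic curve $X/\diam8$, which is
\[y^2=(x^2-x+1)(x^6+x^5-6x^4-3x^3+14x^2-7x+1)\]
by \cite{jk,bggp}. It has cusps at $x=0,1,\infty$, and $\diam4$ permutes these three values. Let $\omega^2+\omega+1=0$. The right side is $f\bar f$, where
\[f=(x+\omega)(x^3-\omega x^2+(\omega-3)x+1)=(x^4-2x^2)+\omega(2x^2-4x+1).\]
The rational classes of order $2$ are given by $x^2-x+1$, $f$ and $f\cdot(x^2-x+1)$. The first would make $X$ hyperelliptic. The third is not a square modulo $2$, so its cover would not remain separable there. Using a rational cusp to fix the twist, we find that $X$ is $(U+\omega V)^2=f$, that is,
\[U^2-V^2=x^4-2x^2,\qquad V(2U-V)=2x^2-4x+1.\]

In the canonical coordinates $x_i=x^i$ ($i=0,1,2$), $U,V$, the quadrics through $X$ are
\[\lambda(x_2^2-2x_1^2-U^2+V^2)+\mu(2x_1^2-4x_0x_1+x_0^2-2UV+V^2)+2\nu(x_0x_2-x_1^2).\]
A rational one is singular only if $\lambda=\mu=0$ or $\lambda\mu(\lambda+\mu+\nu)+\nu^2(\mu-\lambda-\nu)=0$. This cubic is birational to $y^2=\mu^4+2\mu^3-5\mu^2+2\mu+1$, which is the curve 14a4 and has six rational points. At $(1:0:0)$, $(0:1:0)$ and $(-1:1:1)$ the rulings are defined only over $\Q(\sqrt2)$. At $(0:1:1)$ they are the pencils $V$ and $W=2U-V$, and the last two points give their images under $\diam4$. The point $\lambda=\mu=0$ gives the pencil $x$, whose fibres have $r=2$ and so are not Galois.

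In the pencils $V$ and $W$, put $s=-3V^2$ and $s=W^2$ respectively. Then $x$ is a root of
\begin{equation}\label{Gs}
(s+3)x^4-12x^3+(15-3s)x^2+(2s-6)x+(s+3)(1-s)/4.
\end{equation}
The fibre $s=\infty$ is twice a sum of two distinct cusps. At $s=-3$ we get $-12x(x-1)^2$. For other $s$, a quadruple root $a$ would satisfy $6a^2=8a-3$ and $2a^3=2a-1$, which is impossible in characteristic other than $2$. So there is no fibre $4Q$ in characteristic $0$ or $p\equiv1\pmod4$, and we conclude as in Lemma \ref{l218}.
\end{proof}

\subsection{The group $(24)$}
The curve $y^2=x((x-b)^2+a^2x)$ has the point $(b,ab)$ of order $4$. If $a=4t$ and $4b=(t^2-1)^3(t^2+3)$, it also has a rational point of order $3$, with $4x=(t^2-1)^4$. Since $a^2/b$ has degree $8$ in $t$, this is the universal curve over $X_1(12)$. A half of $(b,ab)$ is obtained by adjoining $\sqrt b$ and then a square root of $a(a+2\sqrt b)$. So $X=X_1(24)$ is
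\[n^2=(t^2-1)(t^2+3),\qquad(t^2+1)^2S^2=t\bigl(4t+(t^2-1)n\bigr).\]
With $m=(n-2t)/(t^2+1)$ this becomes
\begin{equation}\label{m24}
t^2(m^2-1)+4tm+m^2+3=0,\qquad2S^2=3+2tm+m^2.
\end{equation}
The first equation defines $B=X_1(2,12)$, with $B(\Q)\simeq\Z/4\Z$. The diamond operators are generated by $S\mapsto-S$ and $(t,m)\mapsto(-t,-m)$. In the coordinates $(x_0:x_1:x_2:x_3:S)=(1:tm:m:t:S)$, the curve $X$ is cut out by
\[Q_1=3x_0^2+2x_0x_1+x_2^2-2S^2,\quad Q_2=3x_0^2+4x_0x_1+x_1^2+x_2^2-x_3^2,\quad Q_3=2(x_0x_1-x_2x_3).\]
The rational cusps are $(1:-1:-1:1:\pm1)$, $(1:-1:1:-1:\pm1)$ and $(0:\pm1:0:1:0)$.

\begin{lemma}\label{l24a}
A cyclic quartic point of $X_1(24)$ lies in a fibre of a pencil.
\end{lemma}
\begin{proof}
\emph{An invariant modulo $3$.} The three quadrics define a normal model over $\Z_3$. Its special fibre is integral, with normalization
\[I:\ v^2=w^4+w^2-1,\qquad t=v,\quad m=v/(w^2+1),\quad S=wm.\]
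The place $v=0$, of degree $4$, maps to the only singular point $t=m=S=0$. The rational cusps reduce to the six points of $I(\F_3)$. By Theorem \ref{jac}, the $3$-part of $J(\Q)$ therefore lies in the group they generate, and it injects into $\Pic I$.

If $g\in\F_3(I)$ is a unit at $v=0$, write the value of $g^{-1}dg/dv$ there in the basis $1,w,w^2,w^3$, and let $\kappa(g)\in\F_3$ be the coefficient of $w$. The derivatives of $t,m,S$ there are $1,w^2,w^3$. So $\kappa$ vanishes on the units of the local ring of the singular point.

Suppose that a rational divisor $Z$ reduces into the smooth locus, with reduction $\Div g$. Then the order $N$ of its class is prime to $3$. A function with divisor $NZ$, suitably scaled, is a unit at the singular point and reduces to $g^N$. Hence $\kappa(g)=0$. Every divisor on $I$ prime to $v=0$ has the form $\Div g$ modulo rational cusps, so $\kappa$ is well defined on these divisors. It vanishes on the reductions of rational divisors.

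The curve $I$ has three places of degree $2$. One is $w=0$, the reduction of a quadratic cusp. The other two are cut out by $v\pm w$ and have $\kappa=\pm1$, and their sum is the reduction of a quartic cusp.

There are $21$ places of degree $4$. One is $v=0$. Four others lie over $w^2\pm w-1=0$ and $w^4-w^2-1=0$, and each of these is stable under a nontrivial diamond operator. The remaining sixteen are the images under $(w,v)\mapsto(\pm w,\pm v)$ of the places cut out, modulo rational cusps, by the following functions.
\[\begin{array}{lll}\toprule
g&\text{minimal polynomial of }w&g^{-1}dg/dv\text{ at }v=0\\\midrule
(w+1)v+w^3+w^2+1&w^4+w^2+w+1&1-w-w^3\\
wv+w^3-w^2-1&w^4+w^3-w^2-w-1&-w+w^2+w^3\\
(w+1)v+w^3-w^2-w-1&w^4+w^3-1&-1-w+w^3\\
wv+w^3+w^2+w+1&w^4-w^3+w^2+1&-1+w+w^3\\\bottomrule
\end{array}\]
So all sixteen have $\kappa\ne0$.

\emph{The reduction of $D$.} Over $\Z_3[\zeta_3]$ the curve $X$ has a regular model whose special fibre consists of two Igusa curves, crossing at the supersingular points \cite[V.2]{dr}. The first is $I$, with supersingular place $v=0$. Inertia acts trivially on the first and as $\diam{17}$ on the second. The ramification index of $3$ in $K$ is at most $2$, so $D$ reduces into the smooth locus of this model. Its reduction $\bar D$ determines its class, because the kernel of reduction is a pro-$3$ group and the $3$-part of $J(\Q)$ injects.

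If $3$ has residue degree $1$, then $\bar D$ lies over $X_1(8)(\F_3)$, which consists of cusps. It is then a sum of points of $I(\F_3)$ and of full fibres in the second component, so it is the reduction of an effective rational cuspidal divisor. If $3$ has residue degree greater than $1$, then $\bar D$ lies on a single component. On the second it is stable under $\diam{17}$. On the first, the condition $\kappa(\bar D)=0$ shows that it is again the reduction of an effective rational cuspidal divisor, or is stable under a nontrivial diamond operator.

So we may assume that $\gamma D=D$ for a diamond operator $\gamma\ne1$. If $\gamma$ is $S\mapsto-S$, then $D$ is pulled back from $B$ and is a fibre. Otherwise $t,m\in F^\times\sqrt\alpha$; the values $0$ and $\infty$ occur only at cusps. Then $t$ and $m$ both have odd valuation at the prime of $K$ above any $p\mid\delta$. But $p\ne3$, so the first equation of \eqref{m24} shows that $t$ is a unit whenever $m$ is not. This is a contradiction.
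\end{proof}

\begin{lemma}\label{l24}
The curve $X_1(24)$ has no cyclic quartic point.
\end{lemma}
\begin{proof}
We will use that $B(\Q(\sqrt2))=B(\Q)$. Indeed the twist $y^2=x^3-2x^2+4x$ has rank $0$, and the torsion of $B$ grows in a quadratic field only for $\Q(\sqrt{-1})$ and $\Q(\sqrt{\pm3})$.

\emph{Pencils pulled back from $B$.} There are four, and $\alpha=S^2$. For a rational parameter $k$, the classes of $\delta$ and $\Nm\alpha$ modulo squares are as follows.
\[\begin{array}{lll}\toprule
\text{fibre}&\delta&\Nm\alpha\\\midrule
t=k&(k^2-1)(k^2+3)&(k^2+1)(3-k^2)\\
(n+2t)/(t^2+1)=k&(k^2+1)(3-k^2)&(k^2-1)(k^2+3)\\
m=k&(k^2+1)(3-k^2)&\delta(1-k^2)(k^2+3)\\
n+t^2+1=2(1+k)/(1-k)&(1+3k^2)(1-k^2)&\delta(1+k^2)(1-3k^2)\\\bottomrule
\end{array}\]
In the first two rows the resultant involves only $2$ and $3$. So $\delta=2$, but $B$ has no quadratic point over $\Q(\sqrt2)$. In the last two rows we need a rational point on $y^2=(1-k^2)(k^2+3)$ or on $y^2=(1+k^2)(1-3k^2)$. Both curves are isomorphic to $y^2=x^3+x^2+x$, which is 48a4 and has two rational points. These points have $k=\pm1$ and $k=0$ respectively, and give cusps.

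\emph{The other pencils.} These come from quadrics $\lambda Q_1+\mu Q_2+\nu Q_3$ with $\lambda\ne0$ and
\[\bigl(3\mu(\lambda+\mu)-(\lambda+2\mu+\nu)^2\bigr)\bigl(\mu(\lambda+\mu)+\nu^2\bigr)=0.\]
The cusp $(0:1:0:1:0)$ is ramified over $B$, so it is a simple point of its fibre. Since $X$ has no cubic cusps and no non-cuspidal points of degree at most $3$, this fibre contains a second rational cusp. The line joining the two lies on the quadric, which means that $\lambda=-2\nu$, $\lambda=-2\mu$ or $\mu=0$.

There are five rational solutions. The quadrics $(1:0:0)$ and $(1:0:-1)$ have discriminants $2$ and $6$, so their rulings are irrational. The quadrics $(-2:1:\pm1)$ and $(2:1:-1)$ are
\[(x_1\pm3x_0)(x_1\mp x_0)=(x_2\pm x_3)^2-4S^2,\qquad(x_3-3x_2)(x_3+x_2)=(3x_0+x_1)^2-4S^2.\]
Their fibres map to the sections of $B$ by the planes $\sum a_ix_i=0$ with, respectively,
\begin{align}
a_3&=\pm a_2,&(a_1\pm a_0)(3a_1\mp a_0)&=4a_2^2,\label{famA}\\
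a_0&=3a_1,&(a_3-a_2)(3a_3+a_2)&=4a_1^2.\label{famB}
\end{align}

The plane $x_0-x_1+x_2-x_3=0$ cuts out $3R+R'$, where $R=(1,-1)$ and $R'=(\infty,-1)$ in the coordinates $(t,m)$. The class of $R-R'$ has order $4$. So, with origin $R'$, the trace of $P$ generates $B(\Q)$. If $\delta=2$, this trace would be twice the trace to $F$, which is a rational point. Hence $\delta$ has a prime factor $p\equiv1\pmod4$, and modulo $p$ one of our planes cuts out $4Q$.

Neither $(a_0,a_1)$ nor $(a_2,a_3)$ vanishes modulo $p$, since otherwise the section would be stable under the fixed point free involution $(t,m)\mapsto(-t,-m)$. A plane that cuts out twice a divisor is tangent to one of the four cones $Q_2+\nu Q_3$ through $B$. These have $\nu=\rho-2$ with $\rho^2=3$, or $\nu=i$ with $i^2=-1$. The conditions for tangency are, respectively,
\begin{align}
a_0&=\rho a_1,&a_2^2-2(\rho-2)a_2a_3-a_3^2&=4(\rho-2)a_1^2,\label{coneA}\\
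a_3&=-ia_2,&a_0^2-2(2+i)a_0a_1+3a_1^2&=4ia_2^2.\label{coneB}
\end{align}
The linear conditions allow only \eqref{famA} with \eqref{coneA}, or \eqref{famB} with \eqref{coneB}. The first pair gives $a_2^2=\mp2a_1^2$ and $\rho=-4$. The second gives $2a_2^2=-3a_1^2$ and $3i=2$. In both cases $p=13$. But the plane is defined over $\F_{13}$, where $\pm2$ and $-6$ are not squares.
\end{proof}

Lemmas \ref{exist}, \ref{l218}--\ref{l21} and \ref{l24} prove Theorem \ref{cyclic}.

\begin{remark}\label{twenty}
The curve $X_1(20)$ is a smooth plane quartic, so lines cut out a two-parameter family of quartic points on it. The cyclic ones among them correspond to rational points on a surface, and the methods above do not determine those. We know no example. The same family is an obstacle for the Galois groups $(\Z/2\Z)^2$ and $A_4$, which we do not treat.
\end{remark}

\section{Explicit rational point computations}
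\begin{theorem}\label{Hpoints}
The only rational points of the curve $H$ in \eqref{H} are $\infty$ and $(0,\pm1)$.
\end{theorem}
\begin{proof}
Write $H$ as $y^2=q(z)c(z)$, with $q$ quadratic and $c$ cubic. Let $A$ be its Jacobian, $R=(0,1)$, and $T$ the point of order $2$ given by $q$.

\emph{Descent.} We use the method of \cite{sch}. A root $\theta$ of $q$ generates $k=\Q(\sqrt{-7})$, and a root $\theta'$ of $c$ generates $L=\Q(\zeta_7)^+$. Both fields have narrow class number one. In $L$, the prime $2$ is inert and $7$ is totally ramified. The map $(z-\theta,z-\theta')$ embeds $A(\Q)/2A(\Q)$ in the group of pairs of square classes $(\alpha,\beta)$ from $k\times L$ that have even valuation away from $14$ and square $\Nm\alpha\Nm\beta$. The image of $T$ is $(-c(\theta),q(\theta'))$. Here $-c(\theta)=-7(7-17\theta)/16$, and $q(\theta')$ is totally positive of norm $2^37^2$.

Both $q$ and $c$ are irreducible over $\Q_7$, so $A(\Q_7)/2A(\Q_7)$ has order $2$. It is generated by $T$, because $7-17\theta\equiv5\pmod{\sqrt{-7}}$. Hence $\alpha$ and $\beta$ always have even valuation above $7$.

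The class of $R-\infty$ generates $A(\R)/2A(\R)$. Modulo this class and $T$, we may therefore assume that $\beta$ is totally positive with even valuation everywhere. Then $\beta=1$ and $\alpha\in\{\pm1,\pm2\}$.

By local duality, the Hilbert symbol $(\alpha,q(z))_2$ is trivial for every point $(z,y)\in H(\Q_2)$. There are such points with $z=2$ and $z=4$, where $(q,c)=(11,-29)$ and $(53,-83)$. As $(-1,11)_2=(\pm2,53)_2=-1$, we get $\alpha=1$. So $A(\Q)$ has rank at most $1$.

\emph{Chabauty's method} (see \cite{mp}). The curve has good reduction at $3$, and $H(\F_3)$ consists of the reductions of the three known points. We have
\[q(z)c(z)-(1-2z)^2=z^2(4z^3-39z^2+24z-6).\]
So $2R+R_1+R_2+R_3\sim5\infty$, where the $z$-coordinates $z_i$ of the $R_i$ are the roots of the last cubic. The $R_i$ lie in the residue disc of $R$. By Newton's identities, $\sum_iz_i^j/j$ is congruent modulo $9$ to $3,3,6$ for $j=1,2,3$, and to $0$ for $j\ge4$. In this disc $1/y\equiv1-z+z^2+\cdots\pmod3$. Therefore
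\[-5\int_\infty^R\frac{dz}y\equiv3-3+6\equiv6,\qquad-5\int_\infty^R\frac{z\,dz}y\equiv3-6\equiv6\pmod9.\]
Thus $R-\infty$ has infinite order, and $A(\Q)$ is annihilated by a differential that reduces to $(1-z)\,dz/y$. This reduction has no zero on $H(\F_3)$, so each residue disc contains only one rational point.
\end{proof}

\section{Torsion groups over non-Galois quartic fields and in each signature}
\begin{theorem}\label{sfour}
For $r=2$ and for $r=4$, the torsion groups over $S_4$-quartic fields with $r$ real places are
\[(n)\text{ for }n=1,\dots,18,20,21,24,\qquad(2,2n)\text{ for }n=1,\dots,8.\]
For $r=0$ they are the same groups with $(17)$, $(2,14)$ and $(2,16)$ removed. Each case occurs for infinitely many $j$-invariants.
\end{theorem}

\begin{theorem}\label{sig}
The torsion groups over quartic fields with $r$ real places are the following.
\begin{itemize}
\item[a)] For $r=4$: $(n)$ for $n=1,\dots,18,20,21,22,24$, and $(2,2n)$ for $n=1,\dots,9$.
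\item[b)] For $r=2$: the groups in a) other than $(22)$.
\item[c)] For $r=0$: the groups in $\Phi(4)$ other than $(2,18)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{dihedral}
The torsion groups over dihedral quartic fields are the groups in $\Phi(4)$ other than $(5,5)$.
\end{theorem}

We begin with the constructions, and include those needed in degree $5$.

\begin{lemma}\label{constr}
Each case listed in Theorem \ref{sfour} occurs for infinitely many $j$-invariants. So do $(n)$ for $n=1,\dots,22,24$ and $(2,2n)$ for $n=1,\dots,8$, over $S_5$-quintic fields of each signature.
\end{lemma}
\begin{proof}
The groups in $\Phi(1)$ occur by base change. For the others we use Lemma \ref{hilbert}. A transitive group of degree $4$ with a $3$-cycle and an odd element is $S_4$, and one of degree $5$ with a transposition is $S_5$.

On a curve of genus $1$ or $2$, a complete system of degree $d\in\{4,5\}$ other than the bicanonical one is base point free and birational, so its group is $S_d$. In genus $1$, the system $|d\cdot O|$ has reduced real members of every signature. Each of the curves of genus $2$ has six rational cusps $c_i$. For $r>0$ we take $c_1+\dots+c_{r-1}+(d-r+1)c_r$, and replace $c_1$ by an unused cusp if this divisor is bicanonical. For $r=0$ we take $4c_i$, with $c_i$ not a Weierstrass point.

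The divisors in the next table follow from \eqref{ord}.
{\small\[\begin{array}{cclllc}\toprule
d&N&\text{unit on }X_1(N)&\text{zeros}&\text{poles}&r\\\midrule
4&17&[1,2,3]/[4,6,8]&3C_1+C_7&C_3+2C_4+C_8&2,4\\
4&20&[1,2]/[3,6]&2C_1+C_2+C_9&C_6+3C_7&2,4\\
4&20&[1,2,4]/[6,8,9]&4C_1&C_3+3C_7&0,2\\
5&17&[2,3,4]/[5,6,6]&2C_1+C_4+C_5+C_8&4C_3+C_6&1,3,5\\
5&19&[4,5,9]/[3,7,8]&4C_4+C_9&C_3+C_5+C_6+2C_7&1,3,5\\
5&20&[1,7]/[5,5]&C_1+C_2+2C_3+C_6&C_4+C_7+C_8&1,3,5\\
5&21&[1,6]/[3,7]&C_1+C_2+2C_4+C_{10}&C_6+C_8+C_9&1,3,5\\
5&22&[1,10]/[8,9]&2C_1+C_2+C_4+C_9&C_3+2C_5+C_8+C_{10}&3,5\\
5&22&[1,8]/[3,10]&C_1+3C_3+C_5&3C_7+2C_9&1,3\\
5&24&[2,4,6,10]/[1,1,9,11]&2C_7+C_{10}+C_{12}&C_1+2C_2+C_3&1,3,5\\\bottomrule
\end{array}\]}

On $X_1(21)$ take the pencil $V$ of Lemma \ref{l21}. Its poles are not real. By \eqref{Gs}, the fibre $V=1$ consists of rational points with multiplicities $2,1,1$, and $s=1$ gives $4x(x-1)^3$. So the group is $S_4$, and $r=0,2,4$ all occur.

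On $X_1(24)$ take a pencil \eqref{famB}. The planes $(0,0,3,-1)$, $(3,1,1,-1)$ and $(0,0,1,1)$ give the polynomials $9m^4+4m^2+3$, $(m^2-1)(m^2+3)$ and $(m^2-1)(m^2-3)$, so $r=0,2,4$ occur. The plane $(12,4,11,-5)$ gives $137m^4+48m^3+124m^2-144m-69$. Modulo $5$ this has a single root, which is simple, so the group contains a $3$-cycle.

On $X_1(2,14)$, the function $(u+v)/u$ has divisor
\begin{equation}\label{div214}
(0,0)+3(\infty,\infty)-2(0,\infty)-(-1,\infty)-(0,-1),
\end{equation}
and $(u+v+2)/u$ has divisor $4(-1,-1)+(\infty,\infty)-2(0,\infty)-(-1,\infty)-(0,-1)-(0,0)$. These give the required cases in degrees $4$ and $5$.

On the model \eqref{m216} of $X_1(2,16)$, put $(x_0:\dots:x_3:S)=(1:x:x(1+x)/z:x(1-x)/z:y/z)$. Then
\begin{equation}\label{can216}
x_0x_1+x_2x_3=0,\qquad x_0(x_2-x_3)=x_1(x_2+x_3),\qquad S^2=x_0^2+x_1^2+x_2^2+x_3^2.
\end{equation}
The function $(S-x_0-x_1+x_2+x_3)/x_1$ is supported on rational cusps, with zeros of orders $3,2$ and poles of orders $2,1,1,1$. This settles degree $5$. In degree $4$, take a ruling of the quadric $(x_0+x_1+x_2-x_3)^2-S^2=4x_2(x_1-x_3)$. Its fibre over the plane $x_2=0$ consists of rational points with multiplicities $2,1,1$. Its fibre over $x_0+2x_1+2x_2-2x_3=0$ is given by $4x^4-12x^3-3x^2-4x-1$, which has a single, simple root modulo $5$.
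\end{proof}

\begin{lemma}\label{complex}
None of $X_1(17)$, $X_1(2,14)$ and $X_1(2,16)$ has a quartic point with group $S_4$ and $r=0$.
\end{lemma}
\begin{proof}
\emph{The curve $X_1(17)$.} The diamond operators act on $B=X_1(17)/\diam4$ as the translations by $B(\Q)\simeq\Z/4\Z$. So the pencils pulled back from $B$ account for two of the three orbits in Theorem \ref{known} c). The third orbit is that of $|3C_1+C_7|$. The images of $C_1$ and $C_7$ differ by a point of order $4$, and on 17a4 such a point lies off the identity component of the real locus. By parity, every real fibre has a real point.

\emph{The curve $X=X_1(2,14)$.} The map $\phi$ is an increasing covering of $\PP^1(\R)$ of degree $3$. So $X(\R)$ consists of three circles, on each of which $v$ is a decreasing function of $u$. Number $-1,0,\infty$ as $0,1,2$. Two rational cusps then lie on the same circle exactly when their coordinates have the same sum modulo $3$. The pencils $u+v$ and $uv$ are imprimitive, and by \eqref{div214} the fibres of $v/u$ have odd degree on two circles.

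In the exceptional case of Lemma \ref{modtwo}, let $c$ be the rational cusp, and let $\gamma$ be a diamond operator of order $3$. It fixes the cubic place, so $D+\gamma c\sim\gamma D+c$. If $r=0$, then $c$ and $\gamma c$ lie on the same circle. But the circles lie over the three arcs $\Delta\ge0$ of $X_1(7)(\R)$, and $\gamma$ permutes these arcs cyclically.

\emph{The curve $X=X_1(2,16)$.} Let $B$ be the curve $z^2=x^3-x$. In \eqref{can216}, the plane $x_0=0$ cuts out $2\infty+(1,0)+(-1,0)$ on $B$. This has odd degree on both components of $B(\R)$. So a pencil with a totally complex fibre is pulled back from $B$, and it suffices to show that a point with group $S_4$ lies in a pencil.

The function $(x+1)(x^2+1)$ has even divisor, and equals $(x-1)(x^2+2x-1)$ up to a square. By Weil reciprocity, taking norms of its values defines a homomorphism $\chi$ from $\Pic X$ to the square classes of the ground field, both over $\Q$ and over $\F_3$. The cusps lie over $x=0,\pm1,\infty,\pm i$ and $x^2\pm2x-1=0$. Direct evaluation shows that $\chi$ is trivial on those over $0,\pm1,\infty,\pm i$. It is trivial on the others because they have degree $2$ over $\Q(x)$. By Theorem \ref{jac}, $\chi$ is trivial on the reduction $\bar D$ of $D$ modulo $3$.

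The places of $X_{\F_3}$ of degree at most $3$ are of three kinds. First come the reductions of the rational and quadratic cusps. Next, two places of degree $2$ lie over $x^2+2x-1=0$, and their sum is the reduction of a quartic cusp. Finally, the cubic places lie over the zeros of
\[x^3-x-1,\qquad x^3-x^2+1,\qquad x^3-x^2+x+1,\qquad x^3-x^2-x-1.\]
At every place of the last two kinds, $(x+1)(x^2+1)$ has norm $-1$. The cuspidal places of degree $4$ are reductions of quartic cusps. So either $D$ is a fibre, or $\bar D$ is twice a place of the second kind, or $\bar D$ is a non-cuspidal place of degree $4$.

A place of the second kind is stable under $y\mapsto-y$. A non-cuspidal place of degree $4$ gives an elliptic curve over $\F_{81}$ with $96$ points, because one with $64$ points has group $(8,8)$. Its Frobenius is $-7\pm4\sqrt{-2}$ and its $2$-torsion is rational, so its endomorphism ring contains $\Z[2\sqrt{-2}]$. This order has class number $2$, so $j\in\F_9$. Conjugation over $\F_9$ therefore changes only the level structure.

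In both cases $\bar D$ is stable under a nontrivial automorphism $\gamma$ of $X/\Q$ that does not fix $P$. If $D$ is not a fibre, then $\gamma P$ is another conjugate of $P$. Then $K$ has a nontrivial automorphism, and its group is not $S_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sfour}]
The groups $(m,n)$ with $m\ge3$, $(22)$ and $(2,18)$ force a quadratic subfield, by the Weil pairing, Theorem \ref{known} b) and Lemma \ref{l218} respectively. The rest follows from Theorem \ref{phi4} and Lemmas \ref{constr} and \ref{complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sig}]
The groups with $m\ge3$ occur exactly for $r=0$. The curves for $(17)$, $(22)$, $(2,14)$ and $(2,16)$ are double covers of elliptic curves, and pulling back a Weierstrass $x$-coordinate gives $r=0$. In view of Theorem \ref{sfour}, only $(22)$ with $r>0$ and $(2,18)$ remain.

The fixed points of $\iota$ on $X_1(22)$ are not real, as they lie over points with $Y^2=-32$. So the image of $X_1(22)(\R)$ in the real locus of $B=X_1(22)/\iota$ is open and closed. That locus is connected, since $B$ has conductor $11$. Hence every real point of $B$ has two real preimages, and $r=4$ occurs while $r=2$ does not.

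On $X_1(2,18)$, a fibre over a pair of rational cusps of $X_1(18)$ consists of rational points with multiplicities $2,1,1$. So $r=2$ and $r=4$ occur. For any quartic point, Lemma \ref{l218} and Theorem \ref{known} a) show that the elliptic curve descends to a real quadratic field $F$, and that $K$ is generated over $F$ by the square root of its discriminant. Up to twist, the two embeddings of $F$ give real curves $y^2=x(x^2+ax+b)$ and $y^2=x(x^2-2ax+a^2-4b)$. Their discriminants have the signs of $a^2-4b$ and $b$. These cannot both be negative, so $r\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
The group $(5,5)$ forces $K=\Q(\zeta_5)$, and the groups in $\Phi(2)$ occur by base change. The curves for $(3,9)$, $(4,8)$ and $(6,6)$ are elliptic curves $y^2=f(x)$ over imaginary quadratic fields $k$. By Hilbert's theorem there are infinitely many $x\in k$ for which $\Nm f(x)$ is not a square, and then $k(y)$ is dihedral.

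An imprimitive pencil with a fibre having $r=2$ has dihedral group. Such pencils are $|C_1+2C_2+C_9|$ on $X_1(20)$, which is pulled back from the elliptic curve $X_1(20)/\diam9$, the pencil $x$ on $X_1(21)$, $t$ on $X_1(24)$, $uv$ on $X_1(2,14)$, and any pencil on $X_1(2,18)$.

For $N=17,22$, take a pencil pulled back from the elliptic quotient $B$. If it were Galois, an automorphism of $X_1(N)$ over $\Q$ would induce a reflection of $B$. But the diamond operators are central among the endomorphisms of $J_1(N)$ over $\Q$ \cite{rib}, and they induce a translation of order greater than $2$ on $B$. So the pencil is dihedral.

For $(2,16)$, the pencil in Lemma \ref{constr} has a fibre over the plane $2x_0+x_1-2x_2-x_3=0$. It is given by the irreducible polynomial $x^4+3x^3-3x^2-13x-4$, whose cubic resolvent is $(z-5)(z^2+8z+17)$. The discriminant is negative, so the field is dihedral.
\end{proof}

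\section{Torsion groups over quintic fields in each signature}
\begin{theorem}\label{quintic}
The torsion groups over quintic fields with $r$ real places are
\[(n)\text{ for }n=1,\dots,22,24,\qquad(2,2n)\text{ for }n=1,\dots,8,\]
together with $(25)$ if $r=5$, and with $(28)$, $(30)$ and $(2,18)$ if $r=3$. The lists for $S_5$-quintic fields are obtained by deleting $(25)$, which occurs only over cyclic fields.
\end{theorem}
\begin{proof}
By Theorem \ref{phi5} and Lemma \ref{constr}, only $X=X_1(25)$ needs attention. It has genus $12$, and its quotient by $\gamma=\diam6$, of order $5$, is $\PP^1$. This pencil gives cyclic quintic points, which are totally real. We show that there are no others.

First, there is no other pencil of degree $5$. A pencil preserved by $\gamma$ is the quotient map, because $\mathrm{PGL}_2(\Q)$ has no element of order $5$. Any other pencil has five distinct images $L_1,\dots,L_5$ under the powers of $\gamma$, and we apply Castelnuovo's argument as in \cite{acc}. Since $5$ is prime, each $L_i$ separates the points of a general fibre of $L_j$ for $j\ne i$. That fibre therefore imposes at least $j$ conditions on $|L_1+\dots+L_{j-1}|$, and hence on $|L_1+\dots+L_j|$. It follows that
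\[h^0(L_1+\dots+L_5)\ge1+1+2+3+4+5=16,\]
whereas Riemann--Roch gives $14$.

Second, every quintic point lies in a pencil. Reduction modulo $2$ is injective on $J(\Q)$, which has odd order. The Galois orbits of cusps stay irreducible modulo $2$, as $2$ is a primitive root modulo $25$. There is no non-cuspidal place of degree at most $4$, by the Hasse bound and because a curve over $\F_{16}$ with $25$ points has group $(5,5)$. Over $\F_{32}$ there is one curve with a point of order $25$. It is supersingular and has four automorphisms, so it gives five points, which form one place. Thus $D$ is a fibre of a pencil or $\gamma D=D$. In the second case $D$ is a fibre of the quotient map.
\end{proof}

\end{document}
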